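\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Schur function formula\\[2pt]
for Okamoto polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

M.\,Noumi and Y.\,Yamada \cite{NY} proved that the Okamoto polynomials of the
fourth Painlev\'e equation are specializations of 3-reduced Schur functions, and
that the generalized Hermite polynomials come in the same way from rectangular
partitions. In this paper we derive both theorems, constants included, by
evaluating one determinant in two ways. The resulting identity is exactly the
B\"acklund recursion that defines the polynomials. We therefore never have to
show that Schur functions solve the Painlev\'e equation, or to find out which
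solution they give. The proof uses only Hermite's differential equation and
elementary properties of determinants. It needs neither the KP hierarchy, nor
Darboux chains, nor the uniqueness of rational solutions.

\section{$\tau$-Functions and special polynomials}

We take all definitions and normalizations from \cite{NY}. In symmetric form, the
fourth Painlev\'e equation reads
\begin{equation}\label{p4}
f_i'+f_i(f_{i+1}-f_{i+2})=\alpha_i\qquad(i\in\Z/3\Z),
\end{equation}
where $f_0+f_1+f_2=3x$ and $\alpha_0+\alpha_1+\alpha_2=3$. Its $\tau$-functions
enter through $f_i=(\log(\tau_{i+1}/\tau_{i+2}))'+x$. In Hirota's notation
$D_x\,F\cdot G=F'G-FG'$, the {\em B\"acklund transformations} are
\begin{equation}\label{BT}
s_i(\tau_i)=\frac{(D_x+x)\,\tau_{i+1}\cdot\tau_{i+2}}{\tau_i},\qquad
s_i(\tau_j)=\tau_j\ \ (j\ne i),\qquad \pi(\tau_j)=\tau_{j+1}.
\end{equation}
They fix $x$ and commute with $\partial=d/dx$. Thus, for a word $w$ in the letters
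$s_0,s_1,s_2,\pi$, one computes $(w(\tau_0),w(\tau_1),w(\tau_2))$ by reading $w$
from left to right and applying \eqref{BT} to the current triple at each letter.
Put
\begin{equation}\label{taumn}
\tau_{m,n}=T_1^mT_2^n(\tau_0),\qquad T_1=\pi s_2s_1,\quad T_2=s_1\pi s_2,
\end{equation}
where inverse words are formed with $s_i^{-1}=s_i$ and $\pi^{-1}=\pi^2$.

We consider two initial values of $(\alpha_0,\alpha_1,\alpha_2;\tau_0,\tau_1,\tau_2)$:
\begin{align*}
\mbox{(A)}&\qquad(1,1,1;\ 1,\ 1,\ 1),\\
\mbox{(B)}&\qquad(3,0,0;\ e^{-x^4/12},\ e^{-x^4/12+x^2/2},\ e^{-x^4/12-x^2/2}).
\end{align*}
In case (A), the functions $Q_{m,n}=\tau_{m,n}$ $(m,n\in\Z)$ are the
{\em Okamoto polynomials}; those with $n=0,1$ go back to K.\,Okamoto \cite{Ok}.
In case (B), the {\em generalized Hermite polynomials} $H_{m,n}$ are defined by
\begin{equation}\label{defH}
\tau_{m+n,n}=\exp\Big(-\frac{x^4}{12}+\frac{m-n}{2}\,x^2\Big)H_{m,n}
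\qquad(m,n\ge0).
\end{equation}
The proof below will show that these computations involve no division by zero and
do produce polynomials. The equivalent definition by Toda equations is treated in
the Appendix.

\medskip
Define $p_k(t)$ by $\sum_k p_k(t)z^k=\exp(t_1z+t_2z^2+\cdots)$, so that $p_k=0$ for
$k<0$. The {\em Schur function} of a partition $\lambda$ is
\begin{equation}\label{schur}
S_\lambda(t)=\det\big(p_{\lambda_i-i+j}(t)\big)_{1\le i,j\le r},
\end{equation}
for any $r$ such that $\lambda_{r+1}=0$. A {\em Maya diagram} is a set of the form
$M=\{\lambda_i-i+r\mid i\ge1\}$, with $\lambda$ a partition and $r\in\Z$.
Equivalently, it is a subset of $\Z$ that differs from $\Z_{<0}$ in finitely many
elements. It determines $\lambda$, and translating $M$ does not change $\lambda$.
For $l_0,l_1,l_2\in\Z$ set
\begin{equation}\label{maya}
M[l_0,l_1,l_2]=\{3j+i\mid i=0,1,2;\ j<l_i\}.
\end{equation}
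The {\em 3-reduced partition} $\lambda(m,n)$ is the partition of $M[m,n,0]$.

The following are Theorems 4.5 and 4.6 in the arXiv version of \cite{NY}.

\begin{thm}\label{ThmO}
For all $m,n\in\Z$ we have
\[
Q_{m,n}(x)=N_{m,n}\,S_{\lambda(m,n)}(x,\tfrac12,0,0,\ldots),
\]
where $N_{m,n}$ is the product of the hook lengths of $\lambda(m,n)$. This
polynomial is monic, lies in $\Z[x]$, and has degree $m^2+n^2-mn-m$.
\end{thm}

\begin{thm}\label{ThmH}
For all $m,n\ge0$ we have
\[
H_{m,n}(x)=C_{m,n}\,S_{(n^m)}(x,\tfrac16,0,0,\ldots),\qquad
C_{m,n}=(-1)^{n(n-1)/2}\prod_{j=0}^{m+n-1}3^j\,j!\,.
\]
This polynomial lies in $\mathbb{Q}[x]$ and has degree $mn$.
\end{thm}

\section{A determinant and its two evaluations}

Fix $\kappa\ne0$ and specialize $t=(x,1/(2\kappa),0,0,\ldots)$. Applying $\partial$
and $z\,\partial/\partial z$ to the generating function $\exp(xz+z^2/(2\kappa))$, we
find
\begin{equation}\label{herm}
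p_k'=p_{k-1},\qquad Lp_k=\kappa k\,p_k,\qquad\mbox{where}\quad
L=\partial^2+\kappa x\,\partial .
\end{equation}
For a Maya diagram $M$ with partition $\lambda$, let $W_M(x)$ be the specialization
of $S_\lambda$. After a translation we may assume that
\begin{equation}\label{normal}
M=\Z_{<0}\cup\{k_1,\ldots,k_r\},\qquad 0\le k_1<\cdots<k_r.
\end{equation}
Then $k_{r+1-i}=\lambda_i-i+r$. Reversing the rows and the columns in
\eqref{schur} and using $p_k'=p_{k-1}$, we see that $W_M$ is a Wronskian:
\[
W_M=\Wr(p_{k_1},\ldots,p_{k_r}).
\]
Since $p_k=x^k/k!+\cdots$, Vandermonde's determinant shows that the leading term of
$W_M$ is $x^{|\lambda|}/N_\lambda$, where
\begin{equation}\label{lead}
|\lambda|=\sum_j k_j-\binom r2,\qquad
N_\lambda=\frac{\prod_j k_j!}{\prod_{i<j}(k_j-k_i)} .
\end{equation}
In particular $W_M\ne0$. The quotient $N_\lambda$ is the classical expression for
the product of the hook lengths of $\lambda$ \cite[I.1, Example 1]{Mac}.

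\begin{lem}\label{key}
Let $a<b$ be integers outside a Maya diagram $M$. Write $W$, $W_a$, $W_b$,
$W_{ab}$ for the polynomials attached to $M$, $M\cup\{a\}$, $M\cup\{b\}$,
$M\cup\{a,b\}$. Then
\begin{align}
(D_x+\kappa x)\,W_{ab}\cdot W&=\kappa(b-a)\,W_aW_b,\label{first}\\
D_x\,W_b\cdot W_a&=W\,W_{ab}.\label{second}
\end{align}
\end{lem}

\noindent{\em Proof.}\quad
Translate $M$, $a$, $b$ together so that \eqref{normal} holds. The differential
operator
\[
Ky=\frac{\Wr(p_{k_1},\ldots,p_{k_r},y)}{W}=y^{(r)}-\frac{W'}{W}\,y^{(r-1)}+\cdots
\]
annihilates $p_{k_1},\ldots,p_{k_r}$ (if $r=0$, then $W=1$ and $K=1$). Put
$\varphi=\pm p_a$ and $\psi=\pm p_b$, with one factor $-1$ for each element of $M$
greater than $a$, respectively $b$. Sorting the columns gives
\[
K\varphi=W_a/W,\qquad K\psi=W_b/W,\qquad
\Wr(p_{k_1},\ldots,p_{k_r},\varphi,\psi)=W_{ab}.
\]

Let $R=c_2\partial^{r+2}+c_1\partial^{r+1}+\cdots$ be any operator of order at most
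$r+2$ that also annihilates $p_{k_1},\ldots,p_{k_r}$. Consider the determinant of
size $r+2$ with columns
\[
(y,\ y',\ \ldots,\ y^{(r-1)},\ Ky,\ Ry)^{\mathrm T},\qquad
y=p_{k_1},\ldots,p_{k_r},\varphi,\psi .
\]
Row operations replace $Ky$ by $y^{(r)}$, and then $Ry$ by
$c_2y^{(r+2)}+c_1y^{(r+1)}$. The determinant therefore equals
$c_2W_{ab}'+c_1W_{ab}$. On the other hand, the original matrix is block triangular.
Hence
\begin{equation}\label{twoways}
c_2W_{ab}'+c_1W_{ab}=W\,\big((K\varphi)(R\psi)-(K\psi)(R\varphi)\big).
\end{equation}
By \eqref{herm} we may take
$R=KL=\partial^{r+2}+(\kappa x-W'/W)\,\partial^{r+1}+\cdots$. Then
$R\varphi=\kappa a\,K\varphi$ and $R\psi=\kappa b\,K\psi$, so \eqref{twoways}
becomes
\[
W_{ab}'+\Big(\kappa x-\frac{W'}{W}\Big)W_{ab}=\kappa(b-a)\,\frac{W_aW_b}{W},
\]
which is \eqref{first}. For $R=\partial K=\partial^{r+1}+\cdots$ it becomes
$W_{ab}=(W_aW_b'-W_a'W_b)/W$, which is \eqref{second}.
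\qed

\medskip\noindent{\em Remark.}\quad
The two identities are classical. Formula \eqref{second} is Jacobi's identity for
Wronskians; we need it only for Theorem \ref{ThmH}. Up to a change of gauge,
\eqref{first} is the relation $(F_n)$ of M.\,M.\,Crum \cite{C}, who reaches it from
Jacobi's identity by induction along a chain of Darboux transformations. The
operator $K$ is a standard tool of that theory (see for instance \cite{GGM1}). The
device of rewriting the rows of a Wronskian by means of the eigenvalue equation
also occurs in \cite{C}, and recently in \cite{KY}.

\section{Proof of Theorems \ref{ThmO} and \ref{ThmH}}

We first restate the definition \eqref{taumn} on the lattice $\Z^2$. Put
\[
e_0=(1,0),\qquad e_1=(0,1),\qquad e_2=(-1,-1),
\]
and let $\Omega$ be either $\Z^2$ or the sector $\{(m,n)\mid m\ge n\ge0\}$.

\begin{lem}\label{lattice}
Let $\sigma_v$ $(v\in\Omega)$ be nonzero meromorphic functions such that
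\begin{equation}\label{rhombus}
(D_x+x)\,\sigma_{v+e_i+e_j}\cdot\sigma_v=\sigma_{v+e_i}\,\sigma_{v+e_j}
\qquad(i\ne j)
\end{equation}
whenever the four indices lie in $\Omega$. Then the initial triple
$(\sigma_{0,0},\sigma_{1,0},\sigma_{1,1})$ gives $\tau_{m,n}=\sigma_{m,n}$ for all
$(m,n)\in\Omega$, and every triple met in computing \eqref{taumn} consists of
functions $\sigma_v$.
\end{lem}

\noindent{\em Proof.}\quad
Call $(u_0,u_1,u_2)$ a {\em triangle} if $u_1-u_0$, $u_2-u_1$, $u_0-u_2$ are
$e_0,e_1,e_2$ in some order. Let $\pi$ send it to $(u_1,u_2,u_0)$, and let $s_k$
replace $u_k$ by $u_{k+1}+u_{k+2}-u_k$. The results are again triangles. By
\eqref{rhombus} with $v=u_{k+2}$, these moves change
$(\sigma_{u_0},\sigma_{u_1},\sigma_{u_2})$ exactly as \eqref{BT} prescribes, as
long as the vertices stay in $\Omega$.

Start from the triangle $\Delta_v=(v,\,v+e_0,\,v+e_0+e_1)$. The word $T_1$ creates
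the vertices $v+2e_0+e_1$ and $v+2e_0$, and ends at $\Delta_{v+e_0}$. The word
$T_2$ creates $v+e_1$ and $v+e_0+2e_1$, and ends at $\Delta_{v+e_1}$. Hence
$T_1^mT_2^n$ carries $\Delta_{(0,0)}$ to $\Delta_{(m,n)}$. If $m\ge n\ge0$, then
$T_1$ is applied at points $(k,0)$ with $k\ge0$, and $T_2$ at points $(m,k)$ with
$0\le k<m$, so all the vertices created lie in the sector.
\qed

\medskip\noindent{\em Proof of Theorem \ref{ThmO}.}\quad
Take $\kappa=1$ and $\Omega=\Z^2$. Adding $1$ to all three $l_i$ translates
$M=M[l_0,l_1,l_2]$ by $3$. Its partition is therefore $\lambda(v)$, where
$v=l_0e_0+l_1e_1+l_2e_2$. Let $\sigma_v$ be the monic polynomial
$N_{\lambda(v)}W_M$.

Adding $1$ to a single $l_i$ adjoins the element $3l_i+i$ to $M$. Hence
\eqref{first} gives \eqref{rhombus} up to a constant factor. Both sides of
\eqref{rhombus} are monic, so this factor is $1$. The partitions $\lambda(0,0)$,
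$\lambda(1,0)$, $\lambda(1,1)$ are empty, so the initial triple is that of (A).
By Lemma \ref{lattice}, $Q_{m,n}=\sigma_{m,n}$.

The coefficients are integers by induction along the word \eqref{taumn}, since each
new polynomial is an exact quotient of an element of $\Z[x]$ by a monic element of
$\Z[x]$. Finally, write $v=(m,n)$ with all $l_i\ge0$. By \eqref{lead} the degree is
\[
\sum_{i=0}^2\Big(3\binom{l_i}2+i\,l_i\Big)-\binom{l_0+l_1+l_2}2
=\frac12\sum_{i<j}(l_i-l_j)^2-(l_0-l_2),
\]
which equals $m^2+n^2-mn-m$ because $m=l_0-l_2$ and $n=l_1-l_2$.
\qed

\medskip\noindent{\em Example.}\quad
Take $M=M[2,1,0]=\Z_{<0}\cup\{0,1,3\}$, $a=4$ and $b=6$. The resulting relation
$(D_x+x)\,Q_{3,2}\cdot Q_{2,1}=Q_{2,2}\,Q_{3,1}$ reads
\[
(D_x+x)\,(x^4-2x^2-1)\cdot x=x^6+x^4-3x^2+1=(x^2-1)(x^4+2x^2-1).
\]

\medskip\noindent{\em Proof of Theorem \ref{ThmH}.}\quad
Take $\kappa=3$ and let $\Omega$ be the sector. In the indices of $H_{m,n}$, the
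steps $e_0,e_1,e_2$ become $(1,0)$, $(-1,1)$, $(0,-1)$. For a family of the form
\eqref{defH}, the relations \eqref{rhombus} with
$\{i,j\}=\{0,2\},\{1,2\},\{0,1\}$ are therefore
\begin{equation}\label{Hrel}
\begin{aligned}
(D_x+3x)\,H_{m+1,n}\cdot H_{m,n+1}&=H_{m,n}\,H_{m+1,n+1},\\
D_x\,H_{m,n}\cdot H_{m+1,n}&=H_{m,n+1}\,H_{m+1,n-1},\\
D_x\,H_{m,n+1}\cdot H_{m,n}&=H_{m-1,n+1}\,H_{m+1,n},
\end{aligned}
\end{equation}
each for those $m,n$ that make all its indices nonnegative. Let $h_{m,n}$ be the
specialization of $S_{(n^m)}$. The polynomial $C_{m,n}h_{m,n}$ equals $1$ for
$(m,n)=(0,0),(1,0),(0,1)$, in agreement with (B). By Lemma \ref{lattice}, it
suffices to show that these polynomials satisfy \eqref{Hrel}.

Write $[p,q]$ for an interval of integers. The partition $(n^m)$ belongs to the
Maya diagram $\Z_{<0}\cup[n,n+m-1]$, and also to its translate
$\Z_{<0}\cup\{0\}\cup[n+1,n+m]$. Apply Lemma \ref{key} with the following data:
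\[
\begin{array}{c|c|c|c}
M\setminus\Z_{<0}&a&b&\mbox{identity}\\ \hline
{[n+1,\,n+m]}&0&n+m+1&\eqref{first}\\
{[n+1,\,n+m]}&0&n&\eqref{second}\\
{[n+1,\,n+m-1]}&n&n+m&\eqref{second}
\end{array}
\]
We obtain the three relations \eqref{Hrel} for $h_{m,n}$, with the right-hand
sides multiplied by $3(m+n+1)$, $-1$ and $1$, respectively. The constants
$C_{m,n}$ absorb exactly these factors, since
\[
\frac{C_{m,n}C_{m+1,n+1}}{C_{m+1,n}C_{m,n+1}}=3(m+n+1),
\]
\[
\frac{C_{m,n+1}C_{m+1,n-1}}{C_{m,n}C_{m+1,n}}=-1,\qquad
\frac{C_{m-1,n+1}C_{m+1,n}}{C_{m,n+1}C_{m,n}}=1 .
\]
Thus $H_{m,n}=C_{m,n}h_{m,n}$. The coefficients are rational by \eqref{schur}, and
the degree is $mn$ by \eqref{lead}.
\qed

\medskip\noindent{\em Remark.}\quad
The lattice of $\tau$-functions, the relations \eqref{rhombus} and the labelling by
Maya diagrams are due to \cite{NY}. The proof given there obtains solutions of
\eqref{p4} from vertex operators and a similarity reduction of the modified KP
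hierarchy, and identifies them by the uniqueness theorem of Y.\,Murata \cite{Mu}.
K.\,Kajiwara and Y.\,Ohta \cite{KO} found the Schur function solutions
independently, using bilinear equations of orders two, three and four.
Y.\,Yamada \cite{Y} proved determinant formulas for the B\"acklund transforms of a
generic solution, from which formulas for the Okamoto polynomials follow by
specialization.

The closest approach to ours is through the periodic dressing chains of
\cite{VS,A}, as developed for Hermite Wronskians in \cite{CGGM,GGM2}; the paper
\cite{GGM2} also describes the action of the Weyl group on cycles of Maya diagrams.
That approach attaches a Schr\"odinger operator to each Maya diagram, links these
operators by the Darboux--Crum theorem, and converts a closed chain into a solution
of \eqref{p4}. To reach Theorems \ref{ThmO} and \ref{ThmH} one must then match this
solution with a B\"acklund transform and pass back to normalized $\tau$-functions.
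Our contribution is to bypass all these steps: \eqref{first} is already the rule
\eqref{BT}, and \eqref{twoways} proves it directly.

\appendix
\section{Appendix}

Nothing in this Appendix is used above. We include a short verification of two
facts from \cite{NY}: the triples of Section 3 solve \eqref{p4}, and the Toda
equations define the same polynomials as \eqref{taumn}.

\subsection{The Painlev\'e equation}
On the parameters, put $s_i(\alpha_i)=-\alpha_i$,
$s_i(\alpha_j)=\alpha_j+\alpha_i$ $(j\ne i)$ and $\pi(\alpha_j)=\alpha_{j+1}$. For a
triple of nonzero functions $\tau_i$, with $f_i$ defined as in Section 1, set
\[
E_i=(\log\tau_{i+1}\tau_{i+2})''+(f_i-x)(f_i-2x)
-\frac{\alpha_{i+1}-\alpha_{i+2}}3 .
\]
The system $E_0=E_1=E_2=0$ is the bilinear form of the Painlev\'e equation used in
\cite{NY}, and substitution shows that (A) and (B) satisfy it. From
$f_0+f_1+f_2=3x$ we get
\begin{align}
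E_2-E_1&=f_0'+f_0(f_1-f_2)-\alpha_0,\label{E1}\\
\tfrac12(E_1+E_2-E_0)&=(\log\tau_0)''+x^2+\frac{\alpha_1-\alpha_2}3-f_1f_2 .
\label{E2}
\end{align}
By \eqref{E1} and its rotations, the system implies \eqref{p4}.

The system is invariant under $\pi$. Suppose that it holds and that
$s_0(\tau_0)=f_0\tau_1\tau_2/\tau_0$ is nonzero. By \eqref{E1}, $s_0$ adds
$g=\alpha_0/f_0$ to $(\log\tau_0)'$, and $g'=g(f_1-f_2-g)$. So $s_0$ replaces
$(f_1,f_2)$ by $(f_1-g,f_2+g)$. It leaves $E_0$ unchanged, and changes $E_1$ and
$E_2$ by
\begin{align*}
g'-g(2f_1-3x-g)-\alpha_0&=gf_0-\alpha_0=0,\\
g'+g(2f_2-3x+g)+\alpha_0&=-gf_0+\alpha_0=0,
\end{align*}
respectively. The same holds for $s_1$ and $s_2$ by rotation. Hence every triple of
nonzero functions reached from (A) or (B) gives a solution of \eqref{p4}. That the
B\"acklund transforms of (A) and (B) exhaust the rational solutions is a separate
theorem \cite{Mu}, also quoted in \cite{NY}, which we neither use nor reprove.

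\subsection{The Toda equations}
Since $f_1f_2=s_1(\tau_1)s_2(\tau_2)/\tau_0^2$, formula \eqref{E2} gives
\[
\Big(\frac12D_x^2+x^2+\frac{\alpha_1-\alpha_2}3\Big)\tau_0\cdot\tau_0
=s_1(\tau_1)\,s_2(\tau_2),
\]
where $\frac12D_x^2\,F\cdot F=FF''-(F')^2$. The word $w=T_1^mT_2^n$ changes the
parameters to $(\alpha_0+3m,\ \alpha_1+3(n-m),\ \alpha_2-3n)$. Apply the last
equation to the triples given by $ws_1$, $w$ and $ws_2$. In case (A) we obtain,
for $v=(m,n)$,
\[
\big(\tfrac12D_x^2+x^2+c_i\big)\,Q_v\cdot Q_v=Q_{v+e_i}\,Q_{v-e_i}\qquad(i=0,1,2),
\]
with $(c_0,c_1,c_2)=(2m-n-1,\ 2n-m,\ 1-m-n)$. In case (B), the words $ws_1$ (for
$m>n$) and $ws_2$ (for $n>0$) involve only vertices of the sector. After the
substitution \eqref{defH} they give
\begin{align*}
\big(\tfrac12D_x^2+3m\big)\,H_{m,n}\cdot H_{m,n}&=H_{m+1,n}\,H_{m-1,n}
\qquad(m\ge1,\ n\ge0),\\
\big(\tfrac12D_x^2-3n\big)\,H_{m,n}\cdot H_{m,n}&=H_{m,n+1}\,H_{m,n-1}
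\qquad(m\ge0,\ n\ge1).
\end{align*}
None of the polynomials vanishes identically. These equations therefore determine
both families from the values $Q_{0,0}=Q_{1,0}=Q_{1,1}=1$, $Q_{2,1}=x$ and
$H_{0,0}=H_{1,0}=H_{0,1}=1$, $H_{1,1}=3x$.

\end{document}
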